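# AN ASYMPTOTICALLY BEST RANK TEST FOR MULTIVARIATE INDEPENDENCE

Claude

*Autonomous unpublished manuscript*

Genest, Quessy and Rémillard [*Ann. Statist.* **35** (2007) 166–191] compared Cramér–von Mises tests of independence and found that the winner changes with the alternative. It is shown here that a best test does exist once the dimension $d$ is large or one of the error probabilities is small. If $k$ unspecified components out of $d$ have copula $C$, the least sample size with which any level-$\alpha$ test reaches a given power is asymptotic to $\min_B\log(d^{|B|}/\alpha)/I(C_B)$, where $I(C_B)$ is the mutual information of the margin $C_B$. One distribution-free rank test, which depends on neither $k$ nor $C$, attains this value for every copula of finite information and along regular local alternatives. The same test attains the exact detection boundary for $d^\gamma$ weakly dependent groups, $0<\gamma<1$, and it remains efficient as the power tends to one.

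**1. Introduction.** Since the work of Blum, Kiefer and Rosenblatt [4], mutual independence of $d$ continuous variables has commonly been tested with Cramér–von Mises functionals. Deheuvels [6] split the empirical copula process into asymptotically independent pieces indexed by subsets of the variables, and Genest and Rémillard [11] proposed ways of recombining them. Genest, Quessy and Rémillard [10] then asked which combination should be preferred. Their answer varied with the copula family, which they took as confirmation that no test is best against every form of dependence.

A theorem of Janssen [20] supports this view. At a fixed level and in a fixed dimension, a test has appreciable local power in only finitely many orthogonal directions. Efficiencies have therefore been computed test by test and family by family; see Nikitin [23] and, recently, Baringhaus and Grübel [2].

Later optimality results mostly concern rates. Berrett, Kontoyiannis and Samworth [3] found minimax rates over smoothness classes. For growing $d$, Han, Chen and Liu [14] and Drton, Han and Shi [8] showed that maxima of pairwise rank correlations are rate optimal against sparse Gaussian alternatives. Bücher and Pakzad [5] extended the higher-order statistics of [11] to that setting. Efficiency, however, is a matter of constants, and rates leave these undetermined.

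This paper determines the constant and attains it with a single test. Suppose that some $k$ of the $d$ variables have copula $C$. Let $N^*$ be the smallest sample size at which some level-$\alpha$ test has power $1-\beta$. That test may use the raw data and may be designed for $C$. Let $N$ be the sample size required by the rank test of Section 2. The first main result is that, for fixed $\beta$,

$$
N\sim N^*\sim\min_{B\subset\{1,\dots,k\},\ |B|\ge2}\ \frac{|B|\log d+\log(1/\alpha)}{I(C_B)}
\qquad\text{as } d/\alpha\to\infty. \tag{1.1}
$$

This holds for every dependent copula of finite mutual information, without any smoothness. It also holds for regular families that approach independence at any speed. In high dimension, therefore, one test is fully efficient against all these alternatives at ordinary levels such as 5%. The difficulty of detection is governed by the margin with the most information per variable.

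Several ingredients have precedents. Hoeffding [16] proved that the multinomial likelihood ratio test has optimal error exponents, and Tusnády [24] extended this through refining partitions. Lapidoth and Pfister [22] treated independence on finite alphabets. Hájek [12] showed that ranks lose nothing in Bahadur's sense in the two-sample problem. The case of fixed $d$ and $C$ below belongs to this tradition. For local alternatives and vanishing levels, the closest result is the optimality of data-driven tests of uniformity proved by Inglot and Ledwina [18]. Analogous tests of independence appear in [21], and aggregated contingency tables of ranks in [15].

The truncated second moment method and the counting of exceedances come from sparse signal detection (Ingster [19], Donoho and Jin [7]). The role of densest substructures is familiar from planted subgraph problems [9, 17]. Formula (1.1), its counterpart for many groups and their attainment by one test appear to be new.

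The test is defined in Section 2 and (1.1) is proved in Section 3. Local families are examined in Section 4. Section 5 gives the detection boundary for polynomially many dependent groups. Section 6 lets $\beta$ vanish, and shows that no universally efficient test exists when $d$, $\alpha$ and $\beta$ are all fixed. Section 7 bounds the absolute efficiency of a Cramér–von Mises procedure.

**2. A multiscale rank test.** Throughout, $k\ge2$ is fixed, $d\ge k$, $\alpha,\beta\in(0,1/3]$ and $\mathcal S_d=\{1,\dots,d\}$. Unless stated otherwise, the index sets $A$ and $B$ have at least two elements, and $m\in\{2,4,8,\dots\}$. Put

$$\ell_B=\log(d^{|B|}/\alpha),\qquad \ell_0=\log(1/\beta),$$

and let $x/0=\infty$ for $x>0$. The symbol $\kappa$ denotes constants that may depend on $k$, $m$ and fixed tolerances, but not on $n$, $d$, $\alpha$ or $\beta$. Limits are taken along sequences of problems $(C,d,\alpha,\beta)$, whose index is suppressed.

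Copulas are identified with measures, and $\Pi$ is the independence copula. Let $K$ denote Kullback–Leibler divergence. For a law $Q$ with univariate margins $Q_j$, let $I(Q)=K(Q\|\bigotimes_jQ_j)$, and let $Q_B$ be its margin on $B$. The checkerboard copula $C^{(m)}$ spreads the $C$-mass of each grid cell of side $1/m$ uniformly over that cell.

Standard properties of $K$ are used freely: it is convex, jointly weakly lower semicontinuous and nonincreasing under measurable maps. Moreover,

$$I(C^{(m)})\uparrow I(C),\qquad K(C\|C^{(m)})=I(C)-I(C^{(m)}).$$

2.1. *Definition of the test.* Let $R_{ij}$ be the rank of the $i$th of $n$ observations in coordinate $j$. For $B\subset\mathcal S_d$ and $m\le n$, let $\hat p_{B,m}$ be the table of relative frequencies of the vectors $(\lceil mR_{ij}/n\rceil)_{j\in B}$. Let $\hat\pi_{B,m}$ be the product of its margins, and set

$$G_{B,m}=nK(\hat p_{B,m}\|\hat\pi_{B,m}).$$

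The null law of $G_{B,m}$ depends only on $(n,|B|,m)$. Let $P_{B,m}$ be the corresponding upper-tail $p$-value. The first rule looks for one very significant table.

**Rule 1.** Reject if $P_{B,m}\le\alpha/(m\,d^{|B|})$ for some $B$ and $m$.

The second rule looks for an excess of moderately significant pairs or triples. It is needed only in Section 5. For given $m$ and an integer $t\ge1$, put

$$
f_B=\begin{cases}\mathbf 1(G_{B,m}>t),&|B|=2,\\[2pt]
\mathbf 1(G_{B,m}>t\ \text{ and }\ G_{B,m}-G_{A,m}>2\log d\text{ for each pair }A\subset B),&|B|=3.\end{cases}
$$

Let $\mathrm E_j$ average a function of the ranks over all permutations of column $j$. For $b\in\{2,3\}$, let $p=p(b,m,t)$ be the null mean of $f_B$ with $|B|=b$. Define the top Möbius component of $f_B$ and its sum by

$$f_B^\circ=\prod_{j\in B}(\mathrm{Id}-\mathrm E_j)f_B,\qquad V_{b,m,t}=\sum_{|B|=b}f^\circ_B .$$

Since $f_B$ is unchanged when the observations are reordered, averaging over all but one of its columns gives $p$. Hence

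$$
f_B^\circ=f_B-p\quad(b=2),\qquad f_B^\circ=f_B-\sum_{j\in B}\mathrm E_jf_B+2p\quad(b=3). \tag{2.1}
$$

**Rule 2.** Reject if $V_{b,m,t}>4t\,(m\,d^bp/\alpha)^{1/2}$ for some $b$, $m$ and $t$.

The test rejects independence when either rule does.

PROPOSITION 2.1. *The test has level $\alpha$ for all $n$ and $d$. If Rule 1 does not reject, then for all $B$, $m\le n$ and $\eta\in(0,1)$,*

$$
(1-\eta)G_{B,m}\le\ell_B+\log m+2m^{|B|}\log(5/\eta). \tag{2.2}
$$

PROOF. Under independence, Rule 1 rejects with probability at most $\alpha\sum_{b\ge2}1/b!=(e-2)\alpha$. The variables $f_B^\circ$ are centered and orthogonal, with variances at most $p$. By Chebyshev's inequality, Rule 2 rejects with probability at most $2\sum_{m,t}\alpha/(16mt^2)<\alpha/4$. The total is less than $\alpha$. Finally, Lemma A.1 gives

$$P_{B,m}\le(5/\eta)^{2m^{|B|}}\exp\{-(1-\eta)G_{B,m}\},$$

which implies (2.2). $\square$

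2.2. *Sample sizes.* For a $k$-variate copula $C\ne\Pi$, let $\mathcal A_d(C)$ be the set of laws on $\mathbb R^d$ with continuous margins under which some $k$ coordinates, in some order, have copula $C$. Nothing else is assumed about the remaining coordinates.

Let $N$ be the least integer such that the test above has power at least $1-\beta$ throughout $\mathcal A_d(C)$ for every $n\ge N$. Let $N^*$ be the least $n$ for which some level-$\alpha$ test of independence, possibly randomized and depending on $(C,d,\alpha,\beta)$, has that power throughout $\mathcal A_d(C)$. Clearly $N^*\le N$.

**3. Efficiency in high dimension or at small levels.** The first bound holds for every copula, including singular ones.

PROPOSITION 3.1. *Given $m$ and $\varepsilon>0$, there is a constant $\kappa=\kappa(k,m,\varepsilon)$ such that for all $C$, $B\subset\mathcal S_k$, $d$, $\alpha$ and $\beta$,*

$$N\le\{(1+\varepsilon)\ell_B+\kappa\ell_0\}/I(C_B^{(m)}).$$

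PROOF. Let $M=m^{|B|}$ and $\psi(x)=x\log x-x+1$, and choose $\eta$ with $(1-\eta)^{-2}=1+\varepsilon$. One has

$$
\psi(x)\ge(1-\eta)\psi(y)-\kappa(x-y)^2,\qquad x,y\in[0,M]. \tag{3.1}
$$

Near $(1,1)$, this follows from $\psi(x)\sim(x-1)^2/2$. Outside a neighborhood of that point, the continuous function $(1-\eta)\psi(y)-\psi(x)$ is negative on the diagonal, so compactness gives (3.1).

A table $q$ has divergence $M^{-1}\sum\psi(Mq)$ from the uniform table. Lemma A.2 and (3.1) therefore show that, with probability at least $1-\beta$, the coordinates carrying $C_B$ satisfy

$$G_{B,m}\ge(1-\eta)\,nI(C^{(m)}_B)-\kappa\ell_0.$$

As $\ell_0>1$, this contradicts (2.2) once $nI(C_B^{(m)})\ge(1+\varepsilon)\ell_B+\kappa\ell_0$, for a larger $\kappa$. Since $I(C_B^{(m)})\le k\log m$, enlarging $\kappa$ again accounts for rounding and for the requirement $n\ge m$. $\square$

For the lower bound, suppose that $C$ has a density, and let $c_B$ be that of $C_B$. For an injection $\sigma:\mathcal S_k\to\mathcal S_d$, let $\mathbf P_\sigma$ be the law of a sample in which the coordinates $\sigma(1),\dots,\sigma(k)$ have law $C$. The other coordinates are uniform, and independent of these and of each other. Let $\mathbf P_0$ be the law under which all coordinates are independent and uniform.

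For a sample $U_1,\dots,U_n$ from $C$ and real numbers $t_B$, set

$$
\Lambda_B=\sum_{i=1}^n\log c_B(U_{iB}),\qquad
\omega=\mathbf P(\Lambda_B>t_B\text{ for some }B),\qquad
v_B=\mathrm E\{e^{\Lambda_B}\mathbf 1(\Lambda_B\le t_B)\}.
$$

PROPOSITION 3.2. *If a test has rejection probability $\alpha_0$ under $\mathbf P_0$, its power under $\mathbf P_\sigma$, averaged over $\sigma$, is at most*

$$\alpha_0+\omega+\Big[\alpha_0\Big\{\frac{k^2\omega}{d}+\sum_B\Big(\frac kd\Big)^{|B|}v_B\Big\}\Big]^{1/2}.$$

PROOF. Let $Z_\sigma$ be $d\mathbf P_\sigma/d\mathbf P_0$ multiplied by the indicator that $\Lambda_B\le t_B$ for every $B$, where $\Lambda_B$ is computed from the columns $\sigma(B)$. Let $Z$ be the average of the $Z_\sigma$, whose null mean is $1-\omega$. The average power of a test $\varphi$ is at most

$$\omega+\mathrm E_0(\varphi Z)\le\omega+\alpha_0+(\alpha_0\operatorname{var}_0Z)^{1/2}.$$

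For two injections $\sigma,\sigma'$, let $B=\{j:\sigma(j)\in\sigma'(\mathcal S_k)\}$, which may have any cardinality. Given the columns $\sigma(B)$, the variables $Z_\sigma$ and $Z_{\sigma'}$ are independent under $\mathbf P_0$. Their covariance is therefore that of their conditional means, say $F$ and $F'$. There are three cases.

If $B$ is empty, the covariance is zero.

If $|B|=1$, then $0\le F,F'\le1$ because $C$ has uniform margins. The covariance is then at most $\mathrm E_0\{(1-F)(1-F')\}\le\omega$.

If $|B|\ge2$, then $F\le e^{\Lambda_B}\mathbf 1(\Lambda_B\le t_B)$, so $\mathrm E_0F^2\le v_B$. The covariance is at most $(\mathrm E_0F^2+\mathrm E_0F'^2)/2$.

For independent uniform $\sigma$ and $\sigma'$, a given $B$ occurs with probability at most $(k/d)^{|B|}$. Averaging, and using the symmetry between $\sigma$ and $\sigma'$, gives the required bound on $\operatorname{var}_0Z$. $\square$

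The two bounds meet under the condition

$$
\lim_{m\to\infty}\ \limsup\ \frac{K(C\|C^{(m)})}{I(C)}=0, \tag{3.2}
$$

where the upper limit is along the sequence of problems. In words, a fine enough fixed grid captures almost all the information. This is automatic when $C$ is fixed and $0<I(C)<\infty$.

THEOREM 3.3. *Suppose that $0<I(C)<\infty$, that (3.2) holds and that $d/\alpha\to\infty$. Let $n_0=\min_B\ell_B/I(C_B)$.*

(a) *If $\limsup n/n_0<1$, every level-$\alpha$ test has average power at most $\alpha+o(1)$ under the laws $\mathbf P_\sigma$.*

(b) *If $\ell_0=o\{\log(d/\alpha)\}$, in particular if $\beta$ is fixed, then $N\sim N^*\sim n_0$.*

PROOF. Given $\delta>0$, choose $m$ so that eventually $K(C\|C^{(m)})\le\delta I(C)$. Passing to margins gives

$$
I(C_B)-I(C_B^{(m)})=K(C_B\|C_B^{(m)})\le\delta I(C). \tag{3.3}
$$

Note also that $n_0I(C)\le\ell_{\mathcal S_k}\le k\ell_B$ for every $B$.

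For (a), take $\varepsilon>0$ with $n\le(1-3\varepsilon)n_0$ eventually, and set $t_B=(1-\varepsilon)\ell_B$. Write $\Lambda_B=\Lambda'+\Lambda''$, where $\Lambda'=\sum_i\log c_B^{(m)}(U_{iB})$.

The mean of $\Lambda'$ is $nI(C_B^{(m)})\le(1-3\varepsilon)\ell_B$. Its variance is at most $\kappa\ell_B$, because $x\log^2x\le\kappa\psi(x)$ on $[0,m^k]$. Since $\ell_B\to\infty$,

$$\mathbf P\{\Lambda'>(1-2\varepsilon)\ell_B\}\to0.$$

By (3.3), the mean of $\Lambda''$ is at most $k\delta\ell_B$. Its negative part has mean at most $\mathrm Ee^{-\Lambda''}\le1$. Markov's inequality gives

$$\mathbf P(\Lambda''>\varepsilon\ell_B)\le(k\delta\ell_B+1)/(\varepsilon\ell_B).$$

As $\delta$ is arbitrary, $\omega\to0$. Moreover, $v_B\le e^{t_B}$, so $\alpha d^{-|B|}v_B\le e^{-\varepsilon\ell_B}\to0$. Proposition 3.2 now yields (a).

Since $\alpha\le1/3$ and $1-\beta\ge2/3$, part (a) implies $\liminf N^*/n_0\ge1$. If $B$ attains the minimum defining $n_0$, then $I(C)\le kI(C_B)$, and (3.3) gives $I(C_B^{(m)})\ge(1-k\delta)I(C_B)$. By Proposition 3.1,

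$$\limsup N/n_0\le(1+\varepsilon)/(1-k\delta)$$

for all small $\varepsilon$ and $\delta$. This proves (b). $\square$

REMARK 3.1. Part (a) involves only uniform margins. Knowing the margins would therefore not reduce the sample size to first order. If $C$ is fixed with $I(C)=\infty$ and $\beta$ is fixed, Proposition 3.1 gives $N=o\{\log(d/\alpha)\}$.

**4. Examples of local alternatives.** For $h\in L^2([0,1]^k)$, let $h_B$ be its conditional mean given the coordinates in $B$, and let $h^{(m)}$ be its average over grid cells. Both refer to Lebesgue measure. Let $\mathcal H$ be the closed subspace on which $h_{\{j\}}=0$ for every $j$.

Consider copulas $C_\theta$ with densities $c_\theta$, and the following conditions as $\theta\downarrow0$:

(i) $2(\sqrt{c_\theta}-1)/\theta\to g$ in $L^2$, where $g\ne0$;

(ii) $K(C_\theta\|\Pi)$ and $K(\Pi\|C_\theta)$ are both asymptotic to $\theta^2\|g\|^2/2$;

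(iii) $(c_\theta-1)/\theta\to g$ in $L^2$.

Condition (i) is differentiability in quadratic mean, as in [10]. Condition (iii) is used only in Section 5.

Under (i), $(c_\theta-1)/\theta\to g$ in $L^1$. Hence $g\in\mathcal H$ and $I(C^{(m)}_{\theta,B})/\theta^2\to\|g^{(m)}_B\|^2/2$. Together with (ii), this gives (3.2). By (3.3), it also gives $I(C_{\theta,B})/\theta^2\to\|g_B\|^2/2$. For fixed $\beta$, Theorem 3.3 becomes

$$
N\sim N^*\sim\frac2{\theta^2}\min_B\frac{\ell_B}{\|g_B\|^2}, \tag{4.1}
$$

whatever the relative speeds of $\theta\to0$ and $d/\alpha\to\infty$.

PROPOSITION 4.1. *Suppose that $\theta^{-1}\log c_\theta\to g\neq0$ almost everywhere, and that $|\log c_\theta(u)|\le\theta\sum_jw(u_j)$ for small $\theta$, where $0\le w\in L^2(0,1)$. Then* (i) *and* (ii) *hold. If $\int e^{tw}<\infty$ for some $t>0$, then* (iii) *holds too.*

PROOF. Put $W=\sum_jw(u_j)$. After division by $\theta^2$, the functions $(\sqrt{c_\theta}-1)^2$, $\psi(c_\theta)$ and $c_\theta-1-\log c_\theta$ converge almost everywhere to $g^2/4$, $g^2/2$ and $g^2/2$. All three are then bounded by $(1+c_\theta)W^2$.

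This bound is uniformly integrable. Indeed, it is uniformly bounded on $\{W\le x\}$, and uniformity of the margins gives

$$\int_{W>x}c_\theta W^2\le k^3\int_{w>x/k}w^2 .$$

Vitali's theorem yields (i) and (ii). For (iii), use dominated convergence and $(c_\theta-1)^2/\theta^2\le W^2e^{2\theta W}$. $\square$

EXAMPLE 4.1 (Equicorrelated Gaussian copulas). Put $z_j=\Phi^{-1}(u_j)$. The log-density is $-\{\log\det\Sigma+z^\top(\Sigma^{-1}-\mathrm{Id})z\}/2$, so one can take $w=\kappa\{1+(\Phi^{-1})^2\}$. Conditions (i)–(iii) hold, with

$$g=\sum_{j<l}z_jz_l,\qquad\|g_B\|^2=\binom{|B|}2 .$$

For fixed $\alpha,\beta$ and $d\to\infty$, this gives $N\sim N^*\sim4\log d/\{(k-1)\theta^2\}$.

EXAMPLE 4.2 (Frank, Ali–Mikhail–Haq and Farlie–Gumbel–Morgenstern copulas). Here $c_\theta=1+\theta g+O(\theta^2)$ uniformly, so (i)–(iii) hold. Differentiating the drift functions in [10] shows that, for the first two families, $g$ is proportional to $\sum_A\prod_{j\in A}(2u_j-1)$. Hence $\|g_B\|^2$ is proportional to $(4/3)^{|B|}-1-|B|/3$. For the third family, $g=\prod_j(1-2u_j)$, and $g_B=0$ unless $B=\mathcal S_k$.

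EXAMPLE 4.3 (Clayton copulas). Put $y_j=-\log u_j$ and $S(\theta)=\log(\sum_je^{\theta y_j}-k+1)$. Then

$$\log c_\theta=\sum_{i=1}^{k-1}\log(1+i\theta)+(1+\theta)\sum_jy_j-(k+1/\theta)S(\theta).$$

For $\theta\ge0$, one has $S(0)=0$, $0\le S'\le\sum_jy_j=S'(0)$ and $|S''|\le(\sum_jy_j)^2$. Proposition 4.1 applies with $w(u)=\kappa(1+\log^2u)$ and gives (i) and (ii). Here

$$g=\sum_{j<l}(1-y_j)(1-y_l),\qquad\|g_B\|^2=\binom{|B|}2 .$$

**5. Many dependent groups.** Let $\mathcal A_{d,s}(C)$ consist of the laws with continuous margins whose coordinates split into mutually independent groups of size at most $k$, at least $s$ of which have copula $C$. In this section, $N$ and $N^*$ refer to this class. Define

$$
\rho_b(\gamma)=\begin{cases}(\sqrt b-\sqrt\gamma)^2,&\gamma\le b/4,\\ b/2-\gamma,&\gamma>b/4.\end{cases}
$$

Up to scaling, this is the boundary of [7, 19] for $d^\gamma$ signals among $d^b$ independent normal variables.

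THEOREM 5.1. *Fix $\alpha$, $\beta$ and $\gamma\in(0,1)$, and let $s=\lfloor d^\gamma\rfloor$. Suppose that $C_\theta$ satisfies* (i)–(iii). *As $d\to\infty$ and $\theta\to0$, at any relative speeds,*

$$N\sim N^*\sim\frac{2\log d}{\theta^2}\ \min_B\frac{\rho_{|B|}(\gamma)}{\|g_B\|^2}.$$

PROOF. Sample sizes with $n\theta^2/\log d\to\infty$ give the required power, by (4.1). Passing to subsequences, it is enough to consider $n\theta^2/\log d\to\tau\in(0,\infty)$. Put $r_B=\tau\|g_B\|^2/2$.

*Lower bound.* Suppose that $r_B<\rho_{|B|}(\gamma)$ for every $B$. For $0<\lambda\le1$, the function $x^{1+\lambda}-1-(1+\lambda)(x-1)$ lies between $0$ and $\kappa(x-1)^2$ on $[0,\infty)$. It is asymptotic to $\lambda(1+\lambda)(x-1)^2/2$ at $x=1$. Condition (iii) therefore gives

$$\mathrm Ee^{\lambda\Lambda_B}=\Big(\int c_{\theta,B}^{1+\lambda}\Big)^n=d^{\lambda(1+\lambda)r_B+o(1)}.$$

With $b=|B|$, choose

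$$t_B=(b-\gamma)\log d,\qquad\lambda=\min\{1,\sqrt\gamma/(\sqrt b-\sqrt\gamma)\}.$$

Direct substitution shows that $\lambda(1+\lambda)\rho_b(\gamma)-\lambda(b-\gamma)=-\gamma$. Hence $\mathrm Ee^{\lambda(\Lambda_B-t_B)}=o(d^{-\gamma})$, and so

$$\omega=o(d^{-\gamma}),\qquad v_B\le e^{t_B}\,\mathrm Ee^{\lambda(\Lambda_B-t_B)}=o(d^{b-2\gamma}).$$

Apply Proposition 3.2 to arbitrary tests in any dimension $d'\in[d/2,d]$. It shows that placing one group at random among $d'$ independent uniform coordinates changes the law of the sample by $o(1/s)$ in total variation, uniformly in $d'$.

Now place $s$ disjoint groups at random, one after another. Given the positions of the earlier groups, each step is of the kind just described, since $sk\le d/2$ eventually. The total change is $o(1)$. Every level-$\alpha$ test thus has average power at most $\alpha+o(1)$.

*Upper bound.* Suppose that $r_B>\rho_{|B|}(\gamma)$ for some $B$. Take such a set of least cardinality, and write $b=|B|$ and $r=r_B$.

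Given $\lambda\ge1$, $\varepsilon>0$ and $m$, call a group with copula $C_\theta$ *good* if its coordinates satisfy

$$|G_{A,m}/\log d-\lambda^2r_A|\le\varepsilon\qquad\text{for all }A\subset B.$$

Let $h=\{g+(\lambda-1)g_B\}^{(m)}$. Under the copula density $1+\theta h$, Lemma A.2 and a Taylor expansion give

$$G_{A,m}/\log d\to\tau\lambda^2\|g_A^{(m)}\|^2/2$$

in probability. Also, $\tau\|h-g\|^2/2\to(\lambda-1)^2r$ as $m\to\infty$. For a large enough fixed $m$, Lemma A.3 then shows that eventually

$$
\mathbf P(\text{a given group is good})\ge d^{-(\lambda-1)^2r-\varepsilon}. \tag{5.1}
$$

These events are independent for different groups.

First suppose that $\sqrt r+\sqrt\gamma>\sqrt b$. Choose $\lambda\ge1$ with $\lambda^2r>b$ and $(\lambda-1)^2r<\gamma$. If $\varepsilon$ is small, then with probability tending to one some group is good. Such a group violates (2.2), so Rule 1 rejects.

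In the remaining case, $\rho_b(\gamma)<r\le(\sqrt b-\sqrt\gamma)^2$. This forces $\gamma>b/4$, so that

$$b\in\{2,3\},\qquad b/2-\gamma<r<b/4.$$

Take $\lambda=2$ and $t=\lceil(4r-2\varepsilon)\log d\rceil$. If $b=3$, minimality of $B$ gives $r_A\le1-\gamma$ for each pair $A\subset B$, whence $4(r-r_A)>2$. For either value of $b$ and small $\varepsilon$, each good group therefore contains a $b$-set whose indicator $f$ equals one.

Put $D=d^{b/2-2r+2\varepsilon}$. Lemma A.1 gives $p\le d^{-4r+3\varepsilon}$ eventually, so the critical value for $V_{b,m,t}$ is $O(D)$. The terms of $V_{b,m,t}$ are of two kinds.

Consider first the $b$-sets $T$ whose elements lie in distinct groups. For these, $f_T^\circ$ has its null law. If two such sets $T,T'$ do not meet the same groups, some column of $T$ is independent of all the other columns of $T\cup T'$. Averaging over that column gives $\mathrm E(f_T^\circ f_{T'}^\circ)=0$. The sum of these terms thus has second moment at most $k^bd^bp$, and it is $O_{\mathbf P}(D)$.

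There are at most $kd^{b-1}$ other sets. When $b=2$, each has $f_T^\circ=f_T-p$, and $kdp=O(D)$.

When $b=3$, the difference $G_{T,m}-G_{T\setminus\{j\},m}$ is the likelihood ratio statistic of the two-way table that crosses column $j$ with the other two columns taken jointly. Lemma A.1 gives $\mathrm E_jf_T\le\kappa d^{-2+2\varepsilon}$, whatever those two columns are. By (2.1), $f_T^\circ\ge f_T-\kappa d^{-2+2\varepsilon}$. The total correction is $O(d^{2\varepsilon})=O(D)$, because $r<b/4$.

In both cases,

$$V_{b,m,t}\ge\#\{\text{good groups}\}-O_{\mathbf P}(D).$$

For small $\varepsilon$, one has $\gamma-r-2\varepsilon>b/2-2r+2\varepsilon>0$. By (5.1), the number of good groups exceeds $d^{\gamma-r-2\varepsilon}$ with probability tending to one. Rule 2 therefore rejects with probability tending to one. All these bounds are uniform over $\mathcal A_{d,s}(C_\theta)$. $\square$

REMARK 5.1. The decisive margin can change with the number of groups. For equicorrelated Gaussian triples, it is the whole triple when $\gamma<3/4$ and a pair when $\gamma>3/4$.

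**6. Efficiency at high power.** Return to the class $\mathcal A_d(C)$, and let $L=\log\{d/(\alpha\beta)\}$. The next result allows $d$, $\alpha$ and $\beta$ to vary in any way for which $L\to\infty$. It includes the regimes of Bahadur, Hodges–Lehmann and Chernoff, together with their local versions.

THEOREM 6.1. *Suppose that $L\to\infty$.*

(a) *Let $C$ be fixed, with $0<I(C)<\infty$ and $K(P\|C)<\infty$ for some product probability measure $P$. Then*

$$N\sim N^*\sim\sup_Q\ \min\Big\{\frac{\ell_0}{K(Q\|C)},\ \min_B\frac{\ell_B}{I(Q_B)}\Big\},$$

*where $Q$ ranges over the probability measures on $[0,1]^k$.*

(b) *Let $C=C_\theta$ satisfy* (i) *and* (ii), *with $\theta\to0$. Then*

$$N\sim N^*\sim\frac2{\theta^2}\sup_{h\in\mathcal H}\ \min\Big\{\frac{\ell_0}{\|h-g\|^2},\ \min_B\frac{\ell_B}{\|h_B\|^2}\Big\}.$$

The measure $P$ in (a) exists whenever the density of $C$ is bounded away from zero on some box.

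PROOF. Set $\theta=1$ in case (a). Passing to a subsequence, assume that $\ell_0/L\to x_0$ and $\ell_B/L\to x_B$. Since $\log(d/\alpha)\le\ell_B\le k\log(d/\alpha)$, the $x_B$ are either all zero or all positive, and $x_0+x_B\ge1$.

Call $\tau>0$ *feasible* if some $Q$ in case (a), or some $h\in\mathcal H$ in case (b), satisfies for every $B$

$$
\begin{aligned}
&\text{(a)}\quad\tau K(Q\|C)\le x_0,&&\tau I(Q_B)\le x_B;\\
&\text{(b)}\quad\tau\|h-g\|^2\le2x_0,&&\tau\|h_B\|^2\le2x_B.
\end{aligned}
$$

Let $\tau^*$ be the supremum of the feasible values. It is positive, as one sees by taking $Q\in\{P,C\}$ or $h\in\{0,g\}$. It is finite because $I(C)>0$ and $g\neq0$, by lower semicontinuity.

The expressions in the theorem are asymptotic to $\tau^*L/\theta^2$. Indeed, a witness for $\tau$ eventually satisfies the constraints for any $\tau'<\tau$, with $\ell_0/L$ and $\ell_B/L$ in place of $x_0$ and $x_B$. Conversely, witnesses for these latter constraints have a weak cluster point, to which lower semicontinuity applies.

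If $x_0=0$, the conclusion is Theorem 3.3. Assume from now on that $x_0>0$.

*Lower bound.* Let $\tau'<\tau^*$ and $n=\lfloor\tau'L/\theta^2\rfloor$, and consider any level-$\alpha$ test.

In case (b), take a witness $h$ for some $\tau>\tau'$. After replacing $h$ by $h^{(m)}$ and decreasing $\tau$ slightly, one may assume that $h$ is bounded. Form the laws $\mathbf P_\sigma$ from the copula density $1+\theta h$. Eventually, the test accepts with probability at least $1/2$ under one of them. This is immediate if $h=0$. Otherwise the $x_B$ are positive, and it follows from Theorem 3.3(a).

Keep that $\sigma$ and replace $1+\theta h$ by $c_\theta$. By Lemma A.3, the acceptance probability is then at least

$$
\exp[-L\{x_0\tau'/\tau+o(1)\}], \tag{6.1}
$$

which eventually exceeds $\beta$.

In case (a), take a witness $Q$ for some $\tau>\tau'$. If the $x_B$ vanish, then $Q$ is a product measure with continuous margins. Completed by independent uniform coordinates, it is a null law. Inequality (A.3) and the law of large numbers for $\log(dQ/dC)$ give (6.1).

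If the $x_B$ are positive, replace $Q$ by $(1-\delta)Q+\delta C$. This does not increase $K(Q\|C)$. The new margins dominate $1-\delta$ times those of $Q$ and $\delta$ times those of $C$. By convexity, the new value of $I(Q_B)$ is at most

$$(1-\delta)\{I(Q_B)-k\log(1-\delta)\}+\delta\{I(C_B)-k\log\delta\}.$$

After a slight decrease of $\tau$, one may thus assume that the marginal distribution functions of $Q$ are continuous and strictly increasing.

Transform the coordinates by these functions. Then $Q$ becomes a copula with the same values $I(Q_B)$, $C$ becomes a law with continuous margins and copula $C$, and their divergence is unchanged. Theorem 3.3(a), inequality (A.3) and the law of large numbers give (6.1) as before.

Thus $\liminf\theta^2N^*/L\ge\tau^*$ in both cases.

*Upper bound.* Suppose that, along a subsequence, the test accepts with probability greater than $\beta$ for some $n\ge\tau L/\theta^2$ and some law in $\mathcal A_d(C)$. It suffices to prove that $\tau$ is feasible.

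Transform the $k$ relevant coordinates into a sample from $C$, with empirical measure $Q_n$. Take a deterministic partition $\mathcal P$ of the cube into $J=o(L)$ cells, and let $K_{\mathcal P}$ denote divergence on it. Inequality (A.1), with $\eta=J/L$, gives

$$\mathbf P\{(1-\eta)nK_{\mathcal P}(Q_n\|C)>\ell_0+J\log(1/\eta)\}\le\beta.$$

Hence there is a realization without ties that lies outside this event and leads to acceptance. Fix one for each problem in the sequence. In view of (2.2), for all $B\subset\mathcal S_k$ and $m$,

$$
\limsup\frac{K_{\mathcal P}(Q_n\|C)}{\theta^2}\le\frac{x_0}\tau,\qquad
\limsup\frac{G_{B,m}}{n\theta^2}\le\frac{x_B}\tau. \tag{6.2}
$$

The rest of the argument is deterministic.

In case (a), use grids whose mesh tends to zero, and let $Q$ be a subsequential weak limit of $Q_n$. The checkerboard versions of $Q_n$ and $C$ on these grids converge weakly to $Q$ and $C$. Therefore $K(Q\|C)\le x_0/\tau$.

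In particular, $Q$ has continuous margins, so the marginal distribution functions of $Q_n$ converge uniformly. The empirical law of the normalized ranks then converges to the copula $Q'$ of $Q$. By (6.2), $I\{(Q'_B)^{(m)}\}\le x_B/\tau$ for every $m$. The transformation from $Q$ to $Q'$ is almost surely invertible in each coordinate, so $I(Q_B)=I(Q_B')\le x_B/\tau$. Thus $\tau$ is feasible.

In case (b), fix $m$ and put $a=(1+1/\tau)^{1/2}$. Let $\delta\to0$ so slowly that $\delta^{-k}=o(L)$. Form $\mathcal P$ by cutting each axis at the points $i/m+l\delta\theta$, where $i$ and $l$ are integers with $0<i<m$ and $|l|\delta\le4a$. Divergence dominates squared Hellinger distance. Hence, eventually, every union $S$ of cells satisfies

$$
|Q_n(S)-C_\theta(S)|\le2a\theta\,C_\theta(S)^{1/2}+a^2\theta^2. \tag{6.3}
$$

Write $Q_n(u)=Q_n([0,u])$ and $\Delta=Q_n-\Pi$. Let $C_n$ be the empirical copula, and let $u^{(j)}$ have $j$th coordinate $u_j$ and all others equal to one. Fix $u\in\{1/m,\dots,1\}^k$.

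If $u_j<1$, then (6.3) and $1/n=o(\theta)$ place the order statistic of rank $\lfloor nu_j\rfloor$ in coordinate $j$ between the extreme cut points around $u_j$. Let $v_j$ be the nearest cut point on its left. If $u_j=1$, set $v_j=1$. By (6.3), a slab between consecutive cut points at distance $\delta\theta$ has $Q_n$-mass $o(\theta)$. It follows that

$$C_n(u)=Q_n(v)+o(\theta).$$

The boxes $[0,u]$ and $[0,v]$ differ by unions of cells whose Lebesgue measure and $C_\theta$-mass are $O(\theta)$. Using (6.3) and the $L^1$ convergence of $(c_\theta-1)/\theta$, one gets $\Delta(v)=\Delta(u)+o(\theta)$. Therefore

$$C_n(u)=\Pi(v)+\Delta(u)+o(\theta).$$

Applied to $u^{(j)}$, this gives $v_j-u_j=-\Delta(u^{(j)})+o(\theta)$. Consequently,

$$
C_n(u)-\Pi(u)=\Delta(u)-\sum_j\Delta(u^{(j)})\prod_{l\ne j}u_l+o(\theta). \tag{6.4}
$$

Along a further subsequence, the checkerboard density of $Q_n$ on the $m$-grid is $1+\theta f+o(\theta)$, for some step function $f$. By (6.4), that of the rank table is $1+\theta h+o(\theta)$, where $h=f-\sum_jf_{\{j\}}$ is the orthogonal projection of $f$ onto $\mathcal H$. Expanding the divergences in (6.2), and using $g^{(m)}\in\mathcal H$, yields

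$$\tau\|h-g^{(m)}\|^2\le\tau\|f-g^{(m)}\|^2\le2x_0,\qquad\tau\|h_B\|^2\le2x_B.$$

A weak cluster point of these functions $h$, as $m\to\infty$, shows that $\tau$ is feasible. $\square$

When $d$, $\alpha$ and $\beta$ are all fixed, as in [10], no such result is possible. The following is a simple form of Janssen's [20] observation.

PROPOSITION 6.2. *Fix $d$, $\alpha$, $\beta$ and $x>1$, and let $k=2$. For any sequence of level-$\alpha$ tests, there is a bounded $g\in\mathcal H$ such that the sample size it requires against the density $1+\theta g$ exceeds $xN^*$ for arbitrarily small $\theta$.*

PROOF. The functions $g_j(u)=2\cos(j\pi u_1)\cos(j\pi u_2)$ are orthonormal. The standardized linear rank statistic with scores $g_j$ is asymptotically $\mathcal N(0,1)$ under independence. It is asymptotically $\mathcal N(\sqrt\tau,1)$ under $1+\theta g_j$ when $n\theta^2\to\tau$; see [13]. A Bonferroni correction over pairs shows that, for each $j$ and small enough $\theta$, one has $N^*\le\tau_0/\theta^2$, with $\tau_0$ independent of $j$.

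Let $n=\lceil x\tau_0/\theta^2\rceil$. The average of the likelihood ratios for $g_1,\dots,g_J$, placed in the first two coordinates, has null variance $\{(1+\theta^2)^n-1\}/J$. If $J$ is large enough, the average power of any level-$\alpha$ test is below $2/3$ for all small $\theta$. Some $j\le J$ is therefore missed along a sequence $\theta\to0$. $\square$

Applying this proposition at each term of a sequence $(d,\alpha,\beta)$ shows that (3.2) cannot simply be dropped from Theorem 3.3, whatever test is used.

**7. Absolute efficiency of a Cramér–von Mises test.** For a pair $A$, let $B_{A,n}=n\int(C_{n,A}-\Pi)^2$, where $C_{n,A}$ is its empirical copula. The finite-sample centering of [10] would make no difference below. Consider the test that rejects when $\max_{|A|=2}B_{A,n}>q$, where each pair exceeds $q$ with null probability at most $\alpha/\binom d2$.

This is the pairwise dependogram test of [10] with Bonferroni calibration, and it is closely related to the tests of [8]. Let $N_M$ be the sample size it requires. For a pair $A$, let $\mu_A(u)=\int_{[0,u]}g_A$ be the drift studied in [10].

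PROPOSITION 7.1. *Fix $\alpha$ and $\beta$, and let $d\to\infty$ and $\theta\to0$. Under* (i) *and* (ii),

$$\limsup\frac{N^*}{N_M}\le e(g)=\frac{\pi^4\max_{|A|=2}\|\mu_A\|^2}{2\max_B(\|g_B\|^2/|B|)}.$$

PROOF. Let $n\sim\tau\log d/\theta^2$. Lemma A.2 gives $B_{A,n}/\log d\to\tau\|\mu_A\|^2$ in probability for each pair within the dependent group.

To bound $q$, consider the bivariate density $1+2\vartheta\cos(\pi u_1)\cos(\pi u_2)$ with $n\vartheta^2=4(1-\varepsilon)\log d$. Its drift has squared norm $\pi^{-4}$, so $B_{A,n}/\log d\to4(1-\varepsilon)\pi^{-4}$. Theorem 3.3(a), in dimension two and at level $\alpha/\binom d2$, shows that the test of this one pair has power tending to zero. Hence

$$\liminf q/\log d\ge4\pi^{-4}.$$

Now suppose that $\tau\max_A\|\mu_A\|^2<4\pi^{-4}$. Under $\mathbf P_\sigma$, the pairs within the group reject with probability $o(1)$. Every other pair has independent components, so these pairs together reject with probability at most $\alpha$. Thus $N_M>n$ eventually, and comparison with (4.1) completes the proof. $\square$

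For the Gaussian family, $\|\mu_A\|^2=1/(12\pi^2)$. For the Clayton family, $\|\mu_A\|^2=4/729$. For $g_A=(2u_1-1)(2u_2-1)$, one has $\|\mu_A\|^2=1/900$. Together with Section 4, these values give Table 1.

TABLE 1
*The bound $100\,e(g)$ on the percentage efficiency of the pairwise Cramér–von Mises test as $d\to\infty$. The test of Section 2 has efficiency 100 in every case*

| Family | $k=2$ | $k=3$ | $k=4$ | $k=5$ |
|---|---|---|---|---|
| Equicorrelated Gaussian | 82.2 | 41.1 | 27.4 | 20.6 |
| Clayton | 53.4 | 26.7 | 17.8 | 13.4 |
| Frank, Ali–Mikhail–Haq | 97.4 | 43.8 | 26.2 | 17.5 |
| Farlie–Gumbel–Morgenstern | 97.4 | 0 | 0 | 0 |

Three remarks conclude the paper.

(a) The Gaussian and Clayton families have only pairwise Möbius drifts, as found in [10]. Even so, the maximum over single pairs loses a further factor $k-1$ in high dimension. Pooling the pairs of a group collects information of order $k^2$, while the cost of locating the group grows only like $k\log d$.

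(b) The proofs use Rule 1 only through (2.2). Its exact $p$-values can therefore be replaced by the explicit bound of Lemma A.1, optimized over $\eta$. Restricting the search to $|B|\le k_0$ preserves the results for $k\le k_0$, and Rule 1 can then be computed in polynomial time.

(c) The results are first-order limits. The constants in (2.2) grow like $m^{|B|}$, and no claim of superiority is made for small samples. The theorems do not cover groups of growing size or the dense case $\gamma=1$, and Theorem 5.1 concerns local alternatives only.

## APPENDIX: AUXILIARY RESULTS

Agrawal [1] proved that if $\hat q$ is the empirical law of $n$ independent draws from a law $q$ on $M$ points, then

$$
\mathrm E\exp\{(1-\eta)nK(\hat q\|q)\}\le\eta^{-(M-1)},\qquad0<\eta\le1. \tag{A.1}
$$

The first lemma transfers this to tables with fixed margins. For local alternatives, it is essential that the bound does not involve $n$.

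LEMMA A.1. *Consider two or more independent columns of length $n\ge2$. Suppose that column $j$ is a uniformly random arrangement of a fixed list of labels from a set of size $m_j\ge2$. Let $\hat p$ be their joint frequency table, $\hat\pi$ the product of its margins and $M=\prod_jm_j$. Then*

$$\mathrm E\exp\{(1-\eta)nK(\hat p\|\hat\pi)\}\le(5/\eta)^{2M},\qquad0<\eta<1.$$

*The same holds if one column is held fixed.*

PROOF. Put $\lambda=1-\eta/2$, $r=\lfloor\lambda n\rfloor\ge1$ and $s=n-r\ge\eta n/2$. Let $\mathrm{po}(y;x)=e^{-x}x^y/y!$.

Consider a column in which the labels that occur have counts $n_a\ge1$. Take a possible value of its first $r$ entries, leaving $y_a$ unused copies of label $a$. Its probability, divided by its probability under sampling with replacement, equals

$$\frac{\mathrm{po}(n;n)}{\mathrm{po}(s;s)}\prod_a\frac{\mathrm{po}(y_a;sn_a/n)}{\mathrm{po}(n_a;n_a)}.$$

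The sequence $\mathrm{po}(i;i)$ is decreasing and is at least $1/(e\sqrt i)$. Fourier inversion gives

$$\mathrm{po}(y;x)\le\frac1{2\pi}\int_{-\pi}^\pi e^{-x(1-\cos t)}\,dt\le\Big(\frac\pi{8x}\Big)^{1/2}.$$

The ratio is thus at most $(3n/s)^{m_j/2}\le(6/\eta)^{m_j/2}$. Since $\sum_jm_j\le M$, the law of the first $r$ rows has density at most $(6/\eta)^{M/2}$ with respect to $\hat\pi^{\otimes r}$.

The table $\hat p$ is the average of the tables formed from all subsets of $r$ rows. Convexity, exchangeability and (A.1) yield

$$\mathrm E\exp\{\lambda rK(\hat p\|\hat\pi)\}\le(6/\eta)^{M/2}(2/\eta)^M.$$

Finally, $(1-\eta)n\le\lambda^2n\le\lambda r+1$ and $K(\hat p\|\hat\pi)\le\log M$. The required expectation is therefore at most

$$M(6/\eta)^{M/2}(2/\eta)^M\le(5/\eta)^{2M}.$$

The last assertion follows because a common permutation of the rows leaves $\hat p$ unchanged. $\square$

The next lemma compares ranks with the underlying uniform variables.

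LEMMA A.2. *Let $C_n(u)=n^{-1}\#\{i:R_{ij}\le nu_j\text{ for all }j\}$ be computed from a sample of size $n\ge m$ from any $k$-variate copula $C$. The following hold with constants independent of $C$.*

(a) *For every $u$, $\mathrm E\{C_n(u)-C(u)\}^2\le\kappa/n$.*

(b) *With probability at least $1-\beta$, every entry of every table $\hat p_{B,m}$ is within $\kappa(\ell_0/n)^{1/2}$ of the $C_B$-mass of its cell.*

(c) *If $\pi$ is the uniform table, then $0\le nK(\hat p_{B,m}\|\pi)-G_{B,m}\le km^2/n$.*

PROOF. The sets $\{i:R_{ij}\le nu_j\}$ and $\{i:U_{ij}\le u_j\}$ are nested. Comparing their sizes gives

$$
|C_n(u)-Q_n(u)|\le\sum_j\{|Q_n(u^{(j)})-u_j|+1/n\}, \tag{A.2}
$$

where $Q_n$ is the empirical distribution function of the $U_i$. This proves (a). Part (b) follows from Hoeffding's inequality at the grid points, together with (A.2) and inclusion–exclusion.

The difference in (c) equals $nK(\hat\pi_{B,m}\|\pi)$. Each marginal frequency is within $1/n$ of $1/m$, and divergence is at most the chi-square distance. $\square$

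The final lemma gives the cost of changing a local alternative. It rests on the elementary inequality

$$
\mathbf P(E)\ge e^{-x}\big[\mathbf Q(E)-\mathbf Q\{\log(d\mathbf Q/d\mathbf P)>x\}\big], \tag{A.3}
$$

valid whenever $\mathbf Q\ll\mathbf P$.

LEMMA A.3. *Assume* (i) *and* (ii). *Let $h\in\mathcal H$ be bounded, $\theta\to0$ and $n\theta^2\to\infty$. Suppose that an event, which may also involve independent auxiliary variables, has probability at least $1/2$ for a sample from $1+\theta h$. Then its probability for a sample from $c_\theta$ is at least*

$$\exp[-n\theta^2\{\|h-g\|^2/2+o(1)\}].$$

PROOF. By (ii), $c_\theta>0$ almost everywhere for small $\theta$. Put $v=\sqrt{c_\theta}-1$ and $R=2\{v-\log(1+v)\}\ge0$, so that

$$\log\{(1+\theta h)/c_\theta\}=\log(1+\theta h)-2v+R.$$

Note that $2\int v=-\int v^2$. Under $1+\theta h$, the first two terms on the right have variances $O(\theta^2)$. Their means are, respectively,

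$$\theta^2\|h\|^2/2+o(\theta^2)\qquad\text{and}\qquad\theta^2(\|g\|^2/4-\langle h,g\rangle)+o(\theta^2).$$

Since $n\theta^2\to\infty$, their sample averages differ from these means by $o_{\mathbf P}(\theta^2)$.

By (i), $R/\theta^2\to g^2/4$ in measure. By (i) and (ii),

$$\int R=K(\Pi\|C_\theta)-\int v^2\sim\theta^2\|g\|^2/4.$$

Scheffé's lemma gives convergence in $L^1$. As $1+\theta h\to1$ uniformly, truncation and Chebyshev's inequality show that the sample average of $R/\theta^2$ tends in probability to $\|g\|^2/4$.

The log-likelihood ratio divided by $n\theta^2$ therefore tends in probability to $\|h-g\|^2/2$, and (A.3) gives the result. $\square$
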